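\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\bf A}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\K}{{\bf K}_A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1 :}\ }
\newcommand{\pf}{\par\medskip\noindent P r o o f:\ }
\newcommand{\eop}{$\:\bullet$\par\medskip}

\begin{document}
\title{A short approach to self-dual Hilbert $C^*$-modules\\
over monotone complete $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\sc M.~Frank} [Math.~Nachr.~175, 61--83] characterized the self-dual Hilbert
modules over a monotone complete $C^*$-algebra by $C^*$-reflexivity, by two
completeness properties of the unit ball and, for commutative algebras, by the
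Kaplansky-Hilbert property. We derive this criterion from one inequality for an
explicit approximating net. His structural criterion and both directions of his
solution of {\sc Paschke}'s problem are reproved as well. There is one
reservation. The implication from self-duality to $\tau_1^0$-completeness is
proved for all algebras with a polarized form of the Cauchy condition. With the
original condition it is proved only for a class of algebras containing the
$W^*$-algebras and the injective, in particular the commutative, ones. The
original proof has a gap at this point.
\end{abstract}

A bounded module functional on a Hilbert \A-module $\M$ need not be given by an
element of $\M$. For $W^*$-algebras \A, {\sc W.~L.~Paschke} \cite{Pa} showed
that these functionals form a self-dual Hilbert module $\M'$ containing $\M$.
{\sc M.~Hamana} \cite[Th.~2.2]{Ha2} and {\sc H.~Lin} \cite[Lemma 3.7]{Li1}
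carried this over to monotone complete $C^*$-algebras. For such algebras the
main theorem of {\sc M.~Frank} \cite[Th.~4.1]{Fr} tells when $\M=\M'$. Its
commutative case includes results of {\sc I.~Kaplansky} \cite{Ka} and
{\sc M.~Ozawa} \cite{Oz}; see \cite{EHK} for a recent account of that case.

The proof in \cite{Fr} constructs a completion of $\M$, develops a spectral
theorem for $AW^*$-algebras, and analyses the orthogonal complement of the
kernel of a functional. It also quotes {\sc Kaplansky}'s representation
theorem. We use none of this. If $r\in\M'$ and $\{u_\lambda\}$ is an increasing
approximate unit of the ``compact'' operators, then
$r_\lambda=r\circ u_\lambda$ lies in $\M$, and $u_\lambda^2\le u_\lambda$ gives
\[
\la r-r_\lambda,r-r_\lambda\ra\ \le\ \la r,r\ra-r(r_\lambda)\ \downarrow\ 0 .
\]
This shows at once that $\M'$ is self-dual and that each of the conditions in
the criterion forces $r\in\M$. The theorem of {\sc Hamana} and {\sc Lin} is
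thus proved on the way, not assumed.

The closest earlier work is that of {\sc Lin}. To my knowledge the idea of
defining the inner product of $\M'$ by a supremum along an approximate unit is
his, \cite{Li1}. Bounded approximation of functionals by elements of $\M$,
pointwise and in topologies coming from $\A^{**}$, is treated in \cite{Li2} and
in work of {\sc L.~G.~Brown} and {\sc Lin} quoted there. The contribution here
is to keep the error inside \A, dominated by a decreasing net, and to read the
criterion off that estimate.

In one respect we fall short of the printed statement. To pass from
self-duality to $\tau_1^0$-completeness one needs certain order limits, of
which the definition in \cite{Fr} supplies only the real parts. Their existence
is deduced in \cite[Prop.~2.6]{Fr} from a lemma which does not apply and is
false as stated. We include these limits in the Cauchy condition. This
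strengthens the implication from completeness to self-duality and formally
weakens its converse. We show that the two Cauchy conditions agree over every
algebra for which the printed theorem is true, and that $W^*$-algebras and
injective algebras are of this kind. I have not been able to decide whether all
monotone complete algebras are.

\medskip
Section one fixes the notation and section two proves the inequality. The
criterion follows in section three. Sections four and five treat
{\sc Paschke}'s problem and the structural criterion, and section six compares
the two Cauchy conditions. The proof of the criterion does not depend on the
last three sections.

\section{Definitions and standard facts}

As in \cite{Fr}, modules are left modules and inner products are \A-linear in
the first variable. We write $|x|^2=\la x,x\ra$ and $\re a=(a+a^*)/2$. The
algebra \A\ is a Hilbert module with $\la a,b\ra=ab^*$. The bounded module maps
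$r:\M\to\A$ form a Banach module $\M'$, with $(ar)(x)=r(x)a^*$ and with scalars
acting in the same conjugate way. We identify $x\in\M$ with $\la\cdot,x\ra$,
so that $\M$ is a closed submodule of $\M'$. The module $\M$ is {\it self-dual}
if $\M=\M'$. It is {\it $C^*$-reflexive} if the canonical map
$\Omega:\M\to\M''$, $\Omega(x)(r)=r(x)^*$, is onto.

Besides the Cauchy-Schwarz inequality we use two facts, valid over every
$C^*$-algebra. First, a bounded module map $T$ between Hilbert modules
satisfies
\begin{equation}\label{pa}
|Tx|^2\le\|T\|^2|x|^2 ,
\end{equation}
\cite[Th.~2.8]{Pa}. Secondly, the operators $\theta_{x,y}(z)=\la z,x\ra y$
span a dense subspace of a $C^*$-algebra $\K(\M)$ of adjointable operators. An
increasing approximate unit $\{u_\lambda\}$ of positive contractions in
$\K(\M)$ satisfies $\|u_\lambda x-x\|\to0$ for all $x\in\M$,
cf.~\cite[Ch.~1]{La}.

Except in section four, \A\ is {\it monotone complete}: each norm-bounded
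increasing net of self-adjoint elements has a supremum. Then \A\ is unital. A
bounded net $\{a_\alpha\}$ {\it converges in order} to $a$, written
$\LIM a_\alpha=a$, if
\[
\pm\re(a_\alpha-a)\le b_\alpha,\qquad \pm\im(a_\alpha-a)\le b_\alpha
\]
for some bounded net $b_\alpha\downarrow0$. This restates the four-term
definition in \cite[\S1]{Fr}, since $\pm h\le b$ gives $h=(h+b)-b$ with
$0\le h+b\le2b$. Order limits are unique. They respect sums, adjoints,
multiplication by fixed elements, inequalities and norm bounds,
\cite[Lemma 1.2]{Ha1}. A bounded increasing net converges in order to its
supremum. A bounded net with norm limit $a$ converges in order to $a$: take
$b_\alpha=\sup_{\gamma\ge\alpha}\|a_\gamma-a\|\,1$.

\head{Definition 1.1} (cf.~\cite[Def.~2.1, 2.3]{Fr}) Let $\{x_\alpha\}$ be a
bounded net in $\M$.

(a) It {\it $\tau_1^0$-converges} to $x$ if $\LIM|x_\alpha-x|^2=0$. It is
{\it $\tau_1^0$-fundamental} if $d_\beta=\LIM_\alpha|x_\alpha-x_\beta|^2$
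exists for every $\beta$ and $\LIM d_\beta=0$. We call it {\it strictly
$\tau_1^0$-fundamental} if, in addition,
$\LIM_\alpha\la x_\beta-x_\gamma,x_\alpha\ra$ exists for all $\beta,\gamma$.

(b) It {\it $\tau_2^0$-converges} to $x$ if $\LIM\la y,x_\alpha-x\ra=0$ for all
$y\in\M$. It is {\it $\tau_2^0$-fundamental} if
$\LIM_\beta\LIM_\alpha\la y,x_\alpha-x_\beta\ra$ exists and is zero for all
$y\in\M$.

\medskip
The inequality $|x+y|^2\le(1+\eps)|x|^2+(1+\eps^{-1})|y|^2$ shows that
$\tau_1^0$-limits are unique, and that a $\tau_1^0$-limit of a net in the unit
ball lies in that ball.

\section{An approximating net}

\head{Proposition 2.1} {\it Let $\M$ be a Hilbert \A-module. For $r\in\M'$ put
$r_\lambda=r\circ u_\lambda$. Then $r_\lambda\in\M$,
$\|r_\lambda\|\le\|r\|$, and
\begin{equation}\label{ip}
\la r,s\ra=\LIM_\lambda s(r_\lambda)
\end{equation}
is an \A-valued inner product on $\M'$ which induces its norm and satisfies
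$\la x,s\ra=s(x)$ for $x\in\M$. Moreover,
\begin{equation}\label{key}
|r-r_\lambda|^2\ \le\ |r|^2-r(r_\lambda)\ \downarrow\ 0 ,
\end{equation}
and the Hilbert module $\M'$ is self-dual.}

\pf We have $r\circ\theta_{x,y}=\la\cdot,r(y)^*x\ra$, and $\M$ is closed in
$\M'$. Hence $r\circ k\in\M$ for every $k\in\K(\M)$. For $k=k^*$ write
$kr=r\circ k$; on $\M$ this is the given action of $k$. If $k\ge0$, then
\[
s(kr)=(s\circ k^{1/2})(k^{1/2}r)=\la k^{1/2}r,k^{1/2}s\ra .
\]
So $(r,s)\mapsto s(kr)$ is a positive semidefinite \A-valued inner product. It
is additive in $k$, and therefore $r(kr)$ increases with $k$.

In particular the net $r(r_\lambda)$ increases, and it is bounded by
$\|r\|^2$. By polarization the limit (\ref{ip}) exists and is again a
semidefinite inner product. For $x\in\M$ the net $s(u_\lambda x)$ tends to
$s(x)$ in norm, so $\la x,s\ra=s(x)$. Clearly $\|\la r,r\ra\|\le\|r\|^2$. The
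Cauchy-Schwarz inequality for $r(x)=\la x,r\ra$ gives the reverse inequality,
and with it definiteness.

Since $u_\lambda^2\le u_\lambda$, we have
$|r_\lambda|^2=r(u_\lambda^2r)\le r(r_\lambda)$. Thus
\[
|r-r_\lambda|^2=|r|^2-2r(r_\lambda)+|r_\lambda|^2\le|r|^2-r(r_\lambda),
\]
and the right side decreases to zero by (\ref{ip}).

Finally, let $F:\M'\to\A$ be a bounded module map and let $s\in\M'$ be its
restriction to $\M$. Then $G=F-\la\cdot,s\ra$ vanishes on $\M$. By (\ref{pa}),
\[
G(r)G(r)^*=G(r-r_\lambda)G(r-r_\lambda)^*\le\|G\|^2|r-r_\lambda|^2 .
\]
Now (\ref{key}) gives $G=0$, that is, $F=\la\cdot,s\ra$. \eop

\section{The criterion for self-duality and $C^*$-reflexivity}

\head{Theorem 3.1} (cf.~\cite[Th.~4.1]{Fr}) {\it For a Hilbert module $\M$ over
a monotone complete $C^*$-algebra \A\ the following are equivalent:}

(i) {\it $\M$ is self-dual.}

(ii) {\it $\M$ is $C^*$-reflexive.}

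(iii) {\it Every strictly $\tau_1^0$-fundamental net in the unit ball of $\M$
has a $\tau_1^0$-limit in that ball.}

(iv) {\it Every $\tau_2^0$-fundamental net in the unit ball of $\M$ has a
$\tau_2^0$-limit in that ball.}

\noindent {\it For commutative \A\ they are also equivalent to:}

(v) {\it $\M$ is a Kaplansky-Hilbert module.}

\medskip
Condition (v) means that for each family $\{p_i\}$ of orthogonal projections of
\A, with supremum $p$, the following hold, \cite{Ka}:

(K1) If $x\in\M$ and $p_ix=0$ for all $i$, then $px=0$.

(K2) For each bounded family $\{x_i\}$ in $\M$ there is an $x\in\M$ with
$p_ix=p_ix_i$ for all $i$.

\medskip
For (iii) we need a familiar observation on submodules,
cf.~\cite[Cor.~4.8]{Fr}, \cite[\S3]{Li2}.

\head{Lemma 3.2} {\it Let $\N$ be a closed submodule of a self-dual Hilbert
\A-module $\M$, and define $R:\M\to\N'$ by $Ry=\la\cdot,y\ra|_\N$. There is a
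contractive module map $J:\N'\to\M$ which fixes $\N$ pointwise and satisfies
$RJ={\rm id}$.}

\pf The map $R$ is a contractive module map fixing $\N$ pointwise. By
self-duality, $\la y,Js\ra=\la Ry,s\ra$ $(y\in\M)$ defines a contractive module
map $J$. For $z\in\N$ we get $\la y,Jz\ra=(Ry)(z)^*=\la y,z\ra$ and
$(RJs)(z)=\la z,Js\ra=s(z)$. \eop

\noindent P r o o f of the theorem:
(i)$\leftrightarrow$(ii). By Proposition 2.1, $s\mapsto\la\cdot,s\ra$ is a
bijection of $\M'$ onto $\M''$. Its restriction to $\M$ is $\Omega$. So
$\Omega$ is onto exactly when $\M=\M'$.

\smallskip
(iii)$\to$(i) and (iv)$\to$(i). Let $r\in\M'$, $\|r\|\le1$. The net
$\{r_\lambda\}$ lies in the unit ball of $\M$. By (\ref{ip}) and (\ref{key}) it
converges to $r$ in both senses in the Hilbert module $\M'$. Writing
$r_\lambda-r_\mu=(r_\lambda-r)+(r-r_\mu)$ and expanding, we find
\[
\LIM_\lambda|r_\lambda-r_\mu|^2=|r-r_\mu|^2,\qquad
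\LIM_\lambda\la y,r_\lambda-r_\mu\ra=\la y,r-r_\mu\ra .
\]
Hence the net is strictly $\tau_1^0$-fundamental and $\tau_2^0$-fundamental. A
$\tau_1^0$-limit $x\in\M$ equals $r$ by uniqueness of limits in $\M'$. A
$\tau_2^0$-limit $x\in\M$ satisfies $\la y,x\ra=\LIM\la y,r_\lambda\ra=r(y)$
for all $y\in\M$. In either case $r\in\M$.

\smallskip
(i)$\to$(iv). For a $\tau_2^0$-fundamental net $\{x_\alpha\}$ in the unit ball,
$r(y)=\LIM\la y,x_\alpha\ra$ is a module map of norm at most one. The element
of $\M$ representing it is the limit.

\smallskip
(i)$\to$(iii). It suffices to show that each strictly $\tau_1^0$-fundamental
net $\{x_\alpha\}$ converges. After a translation we may assume that one of its
terms is zero. Then $r(z)=\LIM\la z,x_\alpha\ra$ exists for all $z$ in the
\A-linear span of the net. It extends to an element $r\in\N'$, where $\N$ is
the closure of that span. Fix $\beta$ and put $s=r-x_\beta$. Taking the order
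limit over $\alpha$ in
\[
2\re\la z,x_\alpha-x_\beta\ra-|z|^2\le|x_\alpha-x_\beta|^2
\]
gives
\[
|s|^2-|s-z|^2=2\re s(z)-|z|^2\le d_\beta
\]
on the span, and by continuity for all $z\in\N$. Put $z=s_\lambda$ and apply
(\ref{key}) in $\N'$. This yields $|s|^2\le d_\beta$. By Lemma 3.2 and
(\ref{pa}), $|Jr-x_\beta|^2=|Js|^2\le d_\beta$. So the net
$\tau_1^0$-converges to $Jr\in\M$.

\smallskip
Now let $\A=C(X)$. The space $X$ is stonean, and we identify projections with
clopen sets. If $p=\sup p_i$, the union of the $p_i$ is dense in $p$.

\smallskip
(i)$\to$(v). Property (K1) follows from the continuity of $|x|^2$. For (K2) put
$r(y)=\LIM_S\sum_{i\in S}p_i\la y,x_i\ra$, where $S$ runs through the finite
sets of indices. The limit exists, because the positive and negative parts of
$\re\la y,x_i\ra$ and $\im\la y,x_i\ra$ give four bounded increasing nets of
sums. Then $r\in\M'=\M$ and $p_ir=p_ix_i$.

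\smallskip
(v)$\to$(i). We apply the usual exhaustion argument to (\ref{key}). Let
$r\in\M'$, $\eps>0$ and $c_\lambda=|r|^2-r(r_\lambda)$. If $q\ne0$ is a
projection, then $\eps q$ is not a lower bound of $\{c_\lambda\}$. So some
$c_\lambda$ is less than $\eps$ on a nonempty clopen subset of $q$. Hence a
maximal orthogonal family of nonzero projections $p_i$, each satisfying
$p_ic_{\lambda_i}\le\eps$ for some $\lambda_i$, has supremum $1$. By (K2) there
is an $x\in\M$ with $p_ix=p_ir_{\lambda_i}$. Then $p_i|r-x|^2\le\eps$ for all
$i$, so $\|r-x\|^2\le\eps$. As $\M$ is closed in $\M'$, we get $r\in\M$. \eop

\section{Paschke's problem}

The necessity part of the next theorem is obtained in \cite{Fr} from a result
of {\sc Hamana} and from the theorem of {\sc K.~Sait\^o} and
{\sc J.~D.~M.~Wright} that additive and monotone completeness coincide. We argue
directly, and neither use nor reprove the latter theorem.

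\head{Theorem 4.1} (cf.~\cite[Th.~4.7]{Fr}) {\it A $C^*$-algebra \A\ is
monotone complete if and only if, for every Hilbert \A-module $\M$, the dual
$\M'$ is a self-dual Hilbert \A-module under an inner product satisfying
$\la x,r\ra=r(x)$ for $x\in\M$, $r\in\M'$.}

\pf Proposition 2.1 gives one direction. For the other, let $\A^1$ be \A\ with
a unit adjoined if it has none. Let $\{a_\xi\}$ be an increasing family of
positive contractions of \A, indexed by a totally ordered set. We show that it
has a supremum in $\A^1$ which lies in \A.

On the free $\A^1$-module with basis $\{e_\xi\}$ put
$\la e_\xi,e_\eta\ra=a_{\min(\xi,\eta)}$, as for the covariance of Brownian
motion. This form is positive: for $\xi_1<\dots<\xi_n$ the vectors
$e_{\xi_1},\,e_{\xi_2}-e_{\xi_1},\dots,e_{\xi_n}-e_{\xi_{n-1}}$ are orthogonal,
and each has a positive inner product with itself. Dividing out the null
vectors and completing, we get a Hilbert \A-module $\M$. The contractive
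functionals $\la\cdot,e_\eta\ra$ are eventually constant at each $e_\xi$. So
they converge pointwise to some $r\in\M'$ with $r(e_\xi)=a_\xi$. Put
$a=|r|^2\in\A$. Then $a-a_\xi=|r-e_\xi|^2\ge0$, so $a$ is an upper bound.

The Hilbert module norm of $\M'$ dominates the functional norm $\|\cdot\|$, and
both are complete. By the open mapping theorem there is a $C>1$ with
$|s|^2\le C\|s\|^2$ for all $s\in\M'$. Let $b\in\A^1$ be any upper bound, fix
$\xi$ and put $w=(b-a_\xi+\eps)^{-1/2}$. For $\eta\ge\xi$ we have
$|w(e_\eta-e_\xi)|^2=w(a_\eta-a_\xi)w\le1$. Hence $\|w(r-e_\xi)\|\le1$ and
$w(a-a_\xi)w\le C$. Letting $\eps\to0$ gives $a-a_\xi\le C(b-a_\xi)$, that is,
\[
a_\xi\le a+t(b-a),\qquad t=C/(C-1)>1 .
\]
So $a+t(b-a)$ is again an upper bound. By iteration $a+t^n(b-a)\ge0$ for all
$n$, which forces $b\ge a$. Thus $a$ is the supremum, and in particular
$a\le1$.

By {\sc Iwamura}'s lemma an infinite directed set is the union of a chain of
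directed subsets of smaller cardinality, see \cite{Ma}. Induction on the
cardinality now extends the conclusion to all directed sets of positive
contractions. Passing to a tail, translating and scaling, we obtain it for all
bounded increasing nets. \eop

\section{The structural criterion}

Given projections $p_i\in\A$, let $\Sigma\{\A p_i\}$ be the module of all
families $a_i\in\A p_i$ whose finite sums $\sum_{i\in S}a_ia_i^*$ are bounded,
with inner product $\LIM_S\sum_{i\in S}a_ib_i^*$. The next result is due to
{\sc Hamana} \cite{Ha2} and {\sc Frank} \cite[Th.~5.2]{Fr}. The use of a
maximal orthogonal family goes back to \cite{Ka,Pa}.

\head{Theorem 5.1} {\it A Hilbert module $\M$ over a monotone complete
$C^*$-algebra \A\ is self-dual if and only if it is isomorphic, as a Hilbert
module, to some $\Sigma\{\A p_i\}$.}

\pf Let $\N$ be a Hilbert module generated by orthogonal vectors $e_i$ with
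$|e_i|^2=p_i$. The projections $\sum_{i\in S}\theta_{e_i,e_i}$ form an
approximate unit of $\K(\N)$. For $r\in\N'$ the corresponding net is
$r_S=\sum_{i\in S}a_ie_i$, where $a_i=r(e_i)^*\in\A p_i$. Conversely, every
bounded net of this form converges pointwise to an element of $\N'$. By
(\ref{ip}) this identifies $\N'$ with $\Sigma\{\A p_i\}$, which is therefore
self-dual.

Let $\M$ be self-dual. Take a maximal orthogonal family $\{e_i\}$ in $\M$ such
that each $|e_i|^2$ is a nonzero projection, and let $\N$ be the closed
submodule it generates. Suppose $0\ne y\perp\N$. A maximal commutative
$C^*$-subalgebra containing $|y|^2$ has stonean spectrum. So it contains a
projection $p\ne0$ on which $|y|^2$ is bounded away from zero, and an element
$a$ with $|ay|^2=p$. This contradicts maximality. Hence the map $R$ of Lemma
3.2 is injective, and $R$, $J$ are mutually inverse contractions. By (\ref{pa})
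and polarization they preserve inner products. \eop

\section{The two Cauchy conditions}

Condition (iii) of \cite[Th.~4.1]{Fr} concerns all $\tau_1^0$-fundamental nets
in the unit ball. It implies our (iii), and hence self-duality. Only the
converse is at issue. For any $\tau_1^0$-fundamental net the identity
\begin{equation}\label{re}
2\re\la x_\beta-x_\gamma,x_\alpha\ra=
|x_\alpha-x_\gamma|^2-|x_\alpha-x_\beta|^2+|x_\beta|^2-|x_\gamma|^2
\end{equation}
shows that the real parts of the limits required for strictness exist.

The proof of \cite[Prop.~2.6]{Fr} takes the full limits from
\cite[Lemma 2.5]{Fr}, according to which $\tau_1^0$-convergence implies
$\tau_2^0$-convergence. That lemma presupposes a limit. It also fails for the
matrix units $x_n=e_{n1}$ in $\M=\A=B(l_2)$. Indeed,
$|x_n|^2\le\sum_{k\ge n}e_{kk}\downarrow0$. But $\la1,x_n\ra=e_{1n}$ does not
tend to zero in order, since order convergence in $B(l_2)$ implies strong
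convergence of the adjoints. The following can be proved.

\head{Proposition 6.1} (a) {\it A $\tau_1^0$-fundamental net which has a
$\tau_1^0$-limit is strictly $\tau_1^0$-fundamental.}

(b) {\it Suppose there is a conditional expectation $E:\A^{**}\to\A$. Then every
$\tau_1^0$-fundamental net in a self-dual Hilbert \A-module has a
$\tau_1^0$-limit.}

\pf (a) Let $x$ be the limit, let $v=x_\beta-x_\gamma$, and write
$a_\alpha=\la x_\alpha-x,v\ra=h_\alpha+{\bf i}k_\alpha$ with $h_\alpha$,
$k_\alpha$ self-adjoint. By (\ref{re}) the net $h_\alpha$ converges in order.
Its limit is zero, because
$\pm2h_\alpha\le\eps|v|^2+\eps^{-1}|x_\alpha-x|^2$ for all $\eps>0$. So
$\pm h_\alpha\le b_\alpha\downarrow0$. As
$(b_\alpha+\eps)^{-1/2}h_\alpha(b_\alpha+\eps)^{-1/2}$ is a contraction, we get
$h_\alpha^2\le\|b_\alpha\|b_\alpha$. Therefore
\[
k_\alpha^2=(a_\alpha-h_\alpha)(a_\alpha-h_\alpha)^*
\le2\|v\|^2|x_\alpha-x|^2+2\|b_\alpha\|b_\alpha\le c_\alpha
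\]
for some bounded net $c_\alpha\downarrow0$. The square root is operator
monotone and $c_\alpha^{1/2}\le\eps+\eps^{-1}c_\alpha$. Hence
$\pm k_\alpha\le c_\alpha^{1/2}\downarrow0$, and $\LIM a_\alpha=0$.

(b) Fix an ultrafilter on the index set containing all tails. For a bounded net
in \A\ let $L(a_\alpha)$ be the image under $E$ of its weak* limit along this
ultrafilter. The map $L$ is positive, contractive and \A-linear, fixes constant
nets, and depends only on tails. It extends $\LIM$, since
$\pm h_\alpha\le b_\alpha\downarrow0$ gives $\pm L(h_\alpha)\le b_\gamma$ for
every $\gamma$. In the proof of (i)$\to$(iii) strictness served only to define
$r$. That proof therefore applies with $L$ in place of $\LIM_\alpha$. \eop

An expectation as in (b) exists for $W^*$-algebras and for injective
$C^*$-algebras, among them all commutative monotone complete ones. For these
\cite[Th.~4.1]{Fr} is thus proved exactly as printed. In general, if the
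printed theorem holds for \A, then every $\tau_1^0$-fundamental net in a
Hilbert \A-module $\M$ converges in $\M'$ and is strict by (a). So the printed
theorem holds for \A\ precisely when the two Cauchy conditions coincide over
\A, and then it is Theorem 3.1.

\head{Problem} Is every $\tau_1^0$-fundamental net strictly
$\tau_1^0$-fundamental, over every monotone complete $C^*$-algebra? For
comparison, a monotone complete ordered vector space need not be complete for
directed order convergence, \cite[\S2]{BR}.

\end{document}
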